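\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}

\title{Odd-dimensional manifolds have few boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatcher proved that the essential surfaces in an orientable 3-manifold with torus boundary have finitely many boundary slopes. We find the sharp form of this theorem in every dimension, for hypersurfaces and more generally for actions on real trees. In odd dimensions the slopes lie in finitely many proper rational subspaces. These satisfy a joint cup product condition, and every family of subspaces satisfying it occurs. In even dimensions a single manifold can have every slope.
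\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In \cite{Hatcher}, Hatcher showed that very few curves on a torus can bound essential surfaces in a given 3-manifold. His theorem is the reason that most Dehn fillings create no new incompressible surfaces.

\begin{qthm}[\cite{Hatcher}]
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is a torus. The boundary curves of incompressible, $\bdy$-incompressible surfaces in $M$ have only finitely many slopes.
\end{qthm}

There are versions of this result for several tori \cite{Hatcher}, for boundaries of higher genus \cite{Floyd}, for normal surfaces \cite{JS}, and for immersed surfaces with the 4-plane property \cite{Li}. Through the work of Culler, Morgan and Shalen \cite{CS, MS} it can also be read as a statement about actions of $\pi_1M$ on trees. All of these results concern dimension three. Essential hypersurfaces have been studied in higher dimensions as well (see \cite{FR} and \cite[Problem 19]{Rubinstein}), and there the same question arises: {\it which sets of boundary slopes can occur together in one $n$-manifold?} We know of no earlier result on this question, and no conjectured answer, for any $n\ge4$. We answer it here for all $n$.

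Let $T=T_1\sqcup\dots\sqcup T_r$ be a nonempty union of oriented $(n-1)$-tori, and let $M$ be a compact, connected, oriented $n$-manifold with boundary $T$. When $\pi_1M$ acts by isometries on an $\R$-tree, the translation length function of $\pi_1T_i$ is the absolute value of a class $\phi_i\in H^1(T_i;\R)$. We call
\[\phi=(\phi_1,\dots,\phi_r)\in H^1(T;\R)\]
a {\it slope} of the action. Each $\phi_i$ is determined up to sign. Let $\Sigma(M)$ be the set of all slopes of all such actions. It contains the class dual to the boundary of any two-sided, $\bdy$-incompressible hypersurface that meets each $T_i$ in parallel subtori (see Lemma \ref{l:hypersurface}).

An {\it arrangement} is a finite, nonempty set $\V$ of rational subspaces of $H^1(T;\R)$ that is invariant under changing the sign on any one torus. We write $|\V|$ for the union of its members. When $\dim T=2k$, we say $\V$ is {\it null} if
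\begin{equation}
\label{e:null}
\int_T(\phi^1\smile\psi^1)\smile\dots\smile(\phi^k\smile\psi^k)=0
\end{equation}
whenever each pair $\phi^l,\psi^l$ lies in a member of $\V$. Different pairs may come from different members. When $\dim T$ is odd, every arrangement is considered null. Our main result is the following.

\begin{thm}
\label{t:main}
Let $n\ge3$, and let $T$ be a union of oriented $(n-1)$-tori.
\begin{enumerate}
\item For every compact, connected, oriented $n$-manifold $M$ with boundary $T$, there is a null arrangement $\V$ with $\Sigma(M)\subset|\V|$.
\item For every null arrangement $\V$ there is such a manifold $M$, with $\pi_1$-injective boundary, for which $|\V|\subset\Sigma(M)$. If $n\ge4$, then $M$ can be chosen so that $|\V|=\Sigma(M)$.
\end{enumerate}
\end{thm}

When $n=3$, condition \eqref{e:null} says that each member of $\V$ is isotropic, and part (1) is Hatcher's theorem. From dimension five on, the condition also ties the different members to one another. If $T$ is a single $2k$-torus, it says that $H^1(T;\R)$ is not spanned by $k$ planes, each lying in a member of $\V$. In the language of \cite{Lovasz}, these planes admit no perfect matching.

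We record three consequences. The first is that the parity of $n$ decides whether Hatcher's theorem survives.

\begin{cor}
\label{c:parity}
Suppose $\bdy M$ is a single torus. If $n$ is odd, then $\Sigma(M)$ lies in finitely many rational hyperplanes. For every even $n\ge4$ there is an $M$ with $\Sigma(M)=H^1(\bdy M;\R)$.
\end{cor}

The second makes the restriction explicit in the first two new dimensions. Here we regard nonzero slopes as points of a projective space.

\begin{cor}
\label{c:low}
Suppose $\bdy M$ is a single torus.
\begin{enumerate}
\item If $n=5$, then all but finitely many slopes lie in one projective plane, or else in finitely many projective lines through one point.
\item Let $n=4$, and let $L$ be the image of $H^1(M;\R)$ in $H^1(\bdy M;\R)$. If $L\ne0$, then all but finitely many slopes lie in finitely many projective lines containing $\mathbb P(L)$. In particular, if $\dim L=2$, then all but finitely many slopes come from $H^1(M;\R)$.
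\end{enumerate}
\end{cor}

The third concerns fillings. Let $\xi=(\xi_1,\dots,\xi_r)$ be a rational point of $\prod_i\mathbb P(H^1(T_i;\R))$, and let $G(\xi)$ be the quotient of $\pi_1M$ by the normal closure of the subgroups $\ker\xi_i\subset\pi_1T_i$. For $n=3$ this is the fundamental group of a Dehn filling. For hyperbolic manifolds of higher dimension these groups are studied in \cite{FM}. Groves and Manning \cite{GM} proved that the absence of {\it elementary} splittings persists under long fillings. In odd dimensions we can control splittings of every kind.

\begin{cor}
\label{c:filling}
If $n$ is odd, then there is a proper real algebraic subset $Z$ of $\prod_i\mathbb P(H^1(T_i;\R))$ such that, for every rational $\xi\notin Z$ and every action of $G(\xi)$ on an $\R$-tree, each $\pi_1T_i$ fixes a point. In particular, if $\pi_1M$ does not split relative to its boundary subgroups, then these groups $G(\xi)$ have property {\rm FA}.
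\end{cor}

Part (1) of Theorem \ref{t:main} comes from a statement that involves no manifolds. Slopes are defined in the same way for any group $G$ that receives homomorphisms from free abelian groups $P_1,\dots,P_r$ of finite rank. A slope need not extend to a cohomology class of $G$. However, within each of finitely many families, the product of two slopes does.

\begin{thm}
\label{t:group}
Let $G$ be any group, and let $\iota_i:P_i\to G$, $1\le i\le r$, be homomorphisms from free abelian groups of finite rank. The slopes of all actions of $G$ on $\R$-trees lie in finitely many rational subspaces $V$ of $\bigoplus_iH^1(P_i;\R)$ with the following property: for all $\phi,\psi\in V$, the class $(\phi_i\smile\psi_i)_i$ is in the image of
\[H^2(G;\R)\longrightarrow\bigoplus_iH^2(P_i;\R).\]
\end{thm}

\begin{cor}
\label{c:Z2}
If the fundamental class of a subgroup $\Z^2\subset G$ vanishes in $H_2(G;\Q)$, then up to scale the actions of $G$ on $\R$-trees have finitely many slopes on this subgroup, all of them rational.
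\end{cor}

Indeed, the image of $H^2(G;\R)$ is then zero, so each $V$ has dimension at most one. This applies, for example, to every $\Z^2$ in the group of a knotted sphere $S^{j}\subset S^{j+2}$.

Theorem \ref{t:main} describes the sets of slopes that can occur together. It does not list every set of the form $\Sigma(M)$, and the examples it produces are not claimed to be hyperbolic.

In Section \ref{s:slope} we relate the {\it slope} of an action to hypersurfaces. Section \ref{s:type} introduces a skew pairing of edge weights, which vanishes on the boundary of a tetrahedron when the two weights have the same {\it type}. In Section \ref{s:compatibility} we sort all actions into finitely many {\it compatibility classes} and deduce Theorem \ref{t:group}. Section \ref{s:model} attaches a virtually abelian {\it model} group to each arrangement. Theorem \ref{t:main} and its corollaries are proved in Section \ref{s:main}.

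\section{The {\it slope} of an action on a tree.}
\label{s:slope}

All actions are by isometries. We refer to \cite{Chiswell} for the basic theory of $\R$-trees. The two lemmas of this section are standard, and we include their proofs to fix conventions.

\begin{lem}
\label{l:axis}
Let $P$ be a free abelian group of finite rank acting on an $\R$-tree $Y$. There is a point $y\in Y$ and a homomorphism $\phi:P\to\R$ such that, for all $p\in P$, both $\operatorname{dist}(y,py)$ and the translation length of $p$ equal $|\phi(p)|$. The homomorphism $\phi$ is unique up to sign.
\end{lem}

\begin{proof}
Suppose some element of $P$ is hyperbolic. Every element commutes with it, and so preserves its axis together with the direction of translation. Thus $P$ acts on this line by translations, and we may take $y$ to be any point on it.

Otherwise every element is elliptic. An elliptic isometry that preserves a closed subtree fixes a point of it, namely the projection of any of its fixed points. The fixed set of a subgroup of $P$ is $P$-invariant, so by induction on the generators $P$ fixes a point $y$. In this case $\phi=0$.

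Finally, two homomorphisms to $\R$ with the same absolute value agree up to sign, because a group is not the union of two proper subgroups.
\end{proof}

\begin{dfn}
Given homomorphisms $\iota_i:P_i\to G$ and an action of $G$ on an $\R$-tree, a {\it slope} of the action is any element $(\phi_1,\dots,\phi_r)$ of $\bigoplus_i\Hom(P_i,\R)$ obtained by applying Lemma \ref{l:axis} to each $P_i$.
\end{dfn}

Conjugating $\iota_i$ does not change translation lengths, so $\Sigma(M)$ does not depend on base points. The next lemma explains the terminology. It is not needed in the later proofs.

Suppose $\phi\in H^1(T;\Z)$. We say a two-sided, properly embedded hypersurface $F\subset M$ {\it has boundary $\phi$} if $F\cap T_i$ is empty when $\phi_i=0$, and is otherwise the preimage of a point under the linear map $T_i\to S^1$ in the class $\phi_i$. We say $F$ is {\it $\bdy$-incompressible} if no arc of $\bdy M$ that runs once across a product region between consecutive components of $\bdy F$ can be homotoped into $F$, fixing its endpoints.

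\begin{lem}
\label{l:hypersurface}
A class $\phi\in H^1(T;\Z)$ is the boundary of a $\bdy$-incompressible hypersurface if and only if it is a slope of an action of $\pi_1M$, without inversions, on a simplicial tree with edges of length one.
\end{lem}

\begin{proof}
Given $F$, consider the tree dual to its preimage $\widetilde F$ in the universal cover $\widetilde M$. If $\phi_i=0$, then $\pi_1T_i$ fixes a vertex. Otherwise $F\cap T_i$ lifts to a family of parallel hyperplanes in the universal cover of $T_i$. These determine a bi-infinite edge path in the tree, which each $p\in\pi_1T_i$ shifts by $\phi_i(p)$. The path backtracks exactly when two consecutive hyperplanes map to the same component of $\widetilde F$, and this is what $\bdy$-incompressibility forbids. Hence the path is a line, and $\phi$ is a slope.

Conversely, given an action, choose an equivariant map from $\widetilde M$ to the tree that sends each boundary component to a vertex or linearly onto an axis, and is transverse to the midpoints of the edges. The preimage of the midpoints descends to a hypersurface $F$ with boundary $\phi$. Consecutive hyperplanes map to different edges, so they lie in different components of $\widetilde F$.
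\end{proof}

\section{Weights of the same {\it type}.}
\label{s:type}

For this section and the next, fix $G$ and the homomorphisms $\iota_i:P_i\to G$. Let $X=G\times\{1,\dots,r\}$, with $G$ acting on the left of the first factor. A {\it $q$-simplex} is a $G$-orbit of ordered $(q+1)$-tuples in $X$, with repetitions allowed. Let $C_q$ be the rational vector space spanned by the $q$-simplices, with the usual boundary operator. Since $G$ acts freely on $X$, the homology of $C_*$ is $H_*(G;\Q)$.

For $p\in P_i$ write $[p]_i=(\iota_i(p),i)\in X$. The map $p\mapsto[p]_i$ is equivariant, so it induces $(\iota_i)_*$ on homology. In particular, for $p,q\in P_i$ the image of $p\wedge q\in H_2(P_i;\Q)$ is represented by the cycle
\[\tau_i(p,q)=([0]_i,[p]_i,[p+q]_i)-([0]_i,[q]_i,[p+q]_i).\]

\begin{dfn}
A {\it weight} is a symmetric, $G$-invariant function $d:X\times X\to\R$. It may take negative values. Given two weights $d$ and $d'$, put $e_{xy}=(d(x,y),d'(x,y))\in\R^2$, and let $\wedge$ denote the determinant on $\R^2$. The {\it pairing} of $d$ and $d'$ is the linear function $\eta:C_2\to\R$ given by
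\[\eta(x,y,z)=e_{xy}\wedge e_{yz}+e_{yz}\wedge e_{zx}+e_{zx}\wedge e_{xy}.\]
\end{dfn}

On a triangulated surface, $\eta$ is a multiple of Thurston's form on normal curves \cite{PH}. It takes the place of the signed count of intersection points in \cite{Hatcher} and \cite{JS}. That count is carried out one tetrahedron at a time in \cite{BDS}, with cancellation across common faces, and we use the same scheme. The expression in the next lemma is the form that Neumann and Zagier \cite{NZ} associate to a tetrahedron.

For a 3-simplex $\sigma=(x_0,x_1,x_2,x_3)$ and a weight $d$, abbreviate $d(x_j,x_l)$ to $d_{jl}$, and set
\[A(d)=d_{01}+d_{23},\qquad B(d)=d_{02}+d_{13},\qquad C(d)=d_{03}+d_{12}.\]

\begin{lem}
\label{l:tetrahedron}
Let $A=(A(d),A(d'))\in\R^2$, and define $B$ and $C$ in the same way. Then
\[\eta(\bdy\sigma)=A\wedge B+B\wedge C+C\wedge A.\]
\end{lem}

\begin{proof}
Let $a,a^*,b,b^*,c,c^*$ be the vectors $e$ of the edges $01$, $23$, $02$, $13$, $03$, $12$, in that order. The four faces contribute
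\begin{align*}
\eta(x_1,x_2,x_3)&=a^*\wedge b^*+b^*\wedge c^*+c^*\wedge a^*,\\
-\eta(x_0,x_2,x_3)&=a^*\wedge b+b\wedge c+c\wedge a^*,\\
\eta(x_0,x_1,x_3)&=a\wedge b^*+b^*\wedge c+c\wedge a,\\
-\eta(x_0,x_1,x_2)&=a\wedge b+b\wedge c^*+c^*\wedge a.
\end{align*}
As $A=a+a^*$, $B=b+b^*$ and $C=c+c^*$, the sum is as claimed.
\end{proof}

\begin{dfn}
A weight $d$ has {\it type $A$} on $\sigma$ if $B(d)=C(d)$. It has {\it type $B$} if $C(d)=A(d)$, and {\it type $C$} if $A(d)=B(d)$.
\end{dfn}

A general weight has no type at all. But for any four points of an $\R$-tree, the two largest of the three sums of opposite distances are equal. So a weight pulled back from an $\R$-tree has a type on every 3-simplex.

\begin{lem}
\label{l:sametype}
If $d$ and $d'$ have the same type on $\sigma$, then $\eta(\bdy\sigma)=0$.
\end{lem}

\begin{proof}
Two of the vectors $A$, $B$, $C$ coincide, and the expression in Lemma \ref{l:tetrahedron} is alternating in these vectors.
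\end{proof}

We now evaluate the pairing on a torus. Call a triple of signs $(\epsilon_1,\epsilon_2,\epsilon_3)$ {\it admissible} if $\epsilon_1\ne\epsilon_2$ or $\epsilon_1=\epsilon_2=\epsilon_3$.

\begin{lem}
\label{l:torus}
Let $p,q\in P_i$, let $\phi,\psi\in\Hom(P_i,\R)$, and let $(\epsilon_1,\epsilon_2,\epsilon_3)$ be admissible. Write $(p_1,p_2,p_3)=(p,q,p+q)$. Suppose that for $l=1,2,3$,
\[d([0]_i,[p_l]_i)=\epsilon_l\phi(p_l)\quad\text{and}\quad d'([0]_i,[p_l]_i)=\epsilon_l\psi(p_l).\]
Then $\eta(\tau_i(p,q))=-2\big(\phi(p)\psi(q)-\phi(q)\psi(p)\big)$.
\end{lem}

\begin{proof}
Let $u=(\phi(p),\psi(p))$ and $v=(\phi(q),\psi(q))$. By $G$-invariance, the vectors on the sides of the first triangle of $\tau_i(p,q)$ are $\epsilon_1u$, $\epsilon_2v$ and $\epsilon_3(u+v)$, in order. The value of $\eta$ on this triangle is therefore
\[\big(\epsilon_1\epsilon_2-\epsilon_3(\epsilon_1+\epsilon_2)\big)\,u\wedge v.\]
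The coefficient is $-1$ for both kinds of admissible triple. The second triangle carries the same three vectors with the first two exchanged, so $\eta$ takes the value $u\wedge v$ there. The difference is $-2\,u\wedge v$.
\end{proof}

\section{{\it Compatibility classes} of actions}
\label{s:compatibility}

Although $G$ is arbitrary, only finitely many simplices will matter. Let $K$ be the kernel of
\[\bigoplus_iH_2(P_i;\Q)\longrightarrow H_2(G;\Q),\]
and let $\kappa_1,\dots,\kappa_t$ be a basis of this finite-dimensional space. Fix an ordered basis of each $P_i$. Express $\kappa_\nu$ as a combination of classes $p\wedge q$, where $p<q$ are basis elements of some $P_i$, and let $z_\nu\in C_2$ be the same combination of the cycles $\tau_i(p,q)$. As $\kappa_\nu\in K$, we may choose $w_\nu\in C_3$ with
\[\bdy w_\nu=z_\nu.\]
Let $\Delta$ be the finite set of 3-simplices that appear in $w_1,\dots,w_t$. Let $S_i\subset P_i$ consist of the basis elements and the sums of two distinct basis elements. Finally, let $E$ be the finite set of $G$-orbits of unordered pairs that occur as an edge of a simplex in $\Delta$, or as $\{[0]_i,[p]_i\}$ with $p\in S_i$. We identify $\R^E$ with the weights that vanish outside $E$.

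\begin{dfn}
A {\it pattern} consists of a type for each $\sigma\in\Delta$ and a sign $\epsilon_i(p)$ for each $i$ and each $p\in S_i$. We require $(\epsilon_i(p),\epsilon_i(q),\epsilon_i(p+q))$ to be admissible for all basis elements $p<q$ of $P_i$. The {\it compatibility class} of a pattern is the set of pairs
\[(d,\phi)\in\R^E\times\bigoplus_i\Hom(P_i,\R)\]
such that $d$ has the prescribed type on each $\sigma\in\Delta$, and
\[d([0]_i,[p]_i)=\epsilon_i(p)\phi_i(p)\qquad\text{for all $i$ and all }p\in S_i.\]
\end{dfn}

There are finitely many patterns. Each compatibility class is cut out by linear equations with integer coefficients, so it is a rational subspace.

\begin{lem}
\label{l:cover}
If $\phi$ is a slope of an action of $G$ on an $\R$-tree $Y$, then $(d,\phi)$ lies in a compatibility class for some $d$.
\end{lem}

\begin{proof}
Let $y_i\in Y$ be the point that Lemma \ref{l:axis} provides for $P_i$. On the pairs in $E$ define
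\[d\big((g,i),(h,j)\big)=\operatorname{dist}(gy_i,hy_j).\]
This weight has a type on each $\sigma\in\Delta$, and $d([0]_i,[p]_i)=|\phi_i(p)|$ for $p\in S_i$. For each basis element $p$ choose a sign with $\epsilon_i(p)\phi_i(p)\ge0$. If $\epsilon_i(p)=\epsilon_i(q)$, give $p+q$ this same sign. Otherwise give it any sign with $\epsilon_i(p+q)\phi_i(p+q)\ge0$. The resulting triples are admissible, and $|\phi_i(p)|=\epsilon_i(p)\phi_i(p)$ on all of $S_i$.
\end{proof}

\begin{lem}
\label{l:vanish}
If $(d,\phi)$ and $(d',\psi)$ lie in the same compatibility class, then $(\phi_i\smile\psi_i)_i$ vanishes on $K$.
\end{lem}

\begin{proof}
Let $\eta$ be the pairing of $d$ and $d'$. The value of $\phi_i\smile\psi_i$ on $p\wedge q$ is $\phi_i(p)\psi_i(q)-\phi_i(q)\psi_i(p)$. So Lemma \ref{l:torus} gives
\[-2\,\big\langle(\phi_i\smile\psi_i)_i,\kappa_\nu\big\rangle=\eta(z_\nu)=\eta(\bdy w_\nu).\]
The chain $w_\nu$ is a combination of simplices on which $d$ and $d'$ have the same type. By Lemma \ref{l:sametype} the right side is zero.
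\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Take the subspaces $V$ to be the projections of the compatibility classes to $\bigoplus_i\Hom(P_i,\R)$. They are rational and finite in number, and they contain every slope by Lemma \ref{l:cover}. Let $\phi,\psi\in V$. By Lemma \ref{l:vanish}, $(\phi_i\smile\psi_i)_i$ descends to a $\Q$-linear function from the image of $\bigoplus_iH_2(P_i;\Q)$ in $H_2(G;\Q)$ to $\R$. Any extension of this function to $H_2(G;\Q)$ is an element of
\[\Hom_\Q(H_2(G;\Q),\R)=H^2(G;\R)\]
with the required restriction.
\end{proof}

\section{The {\it model} of an arrangement.}
\label{s:model}

We now build the groups that realize arrangements. Let $T=T_1\sqcup\dots\sqcup T_r$ be a union of oriented $m$-tori, where $m\ge2$. Put $P_i=\pi_1T_i$ and $P=\bigoplus_iP_i\cong\Z^{rm}$, so that $\Hom(P,\R)=H^1(T;\R)$. Let $\V=\{V_1,\dots,V_s\}$ be an arrangement.

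Let $\Lambda_j$ be the quotient of $P$ by the common kernel of the elements of $V_j$. It is free abelian, and $\Hom(\Lambda_j,\R)=V_j$ because $V_j$ is rational. Let
\[\Lambda=P\oplus\Lambda_1\oplus\dots\oplus\Lambda_s,\qquad W=W_0\times(\Z/2)^s.\]
Here $W_0$ is the group of signed permutations of a basis of $P$, acting on the first summand of $\Lambda$. The $j$-th copy of $\Z/2$ negates $\Lambda_j$ and fixes the other summands.

\begin{dfn}
The {\it model} of $\V$ is the group $G_\V=\Lambda\rtimes W$, together with the maps $\iota_i:P_i\to G_\V$ obtained by restricting the diagonal map $P\to\Lambda$.
\end{dfn}

The model is finitely presented, and each $\iota_i$ is injective. Note that
\begin{equation}
\label{e:dual}
\Hom(\Lambda,\R)=\R^{rm}\oplus V_1\oplus\dots\oplus V_s,
\end{equation}
and that restriction along the diagonal sends each summand $V_j$ to $V_j\subset H^1(T;\R)$ by the identity.

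\begin{lem}
\label{l:modelslopes}
The set of slopes of actions of $G_\V$ on $\R$-trees is $|\V|$.
\end{lem}

\begin{proof}
Let $\phi\in V_j$. Let $\Lambda$ act on $\R$ by translations, through $\Lambda_j$ and $\phi$. Let the $j$-th copy of $\Z/2$ act by $x\mapsto-x$, and let the other factors of $W$ act trivially. This is an action of $G_\V$ with slope $\phi$.

Conversely, consider any action of $G_\V$. Lemma \ref{l:axis}, applied to $\Lambda$, gives a homomorphism $\Phi$, which we write as $(\Phi_0,\Phi_1,\dots,\Phi_s)$ using \eqref{e:dual}. Translation length is invariant under conjugation, so every element of $W$ sends $\Phi$ to $\pm\Phi$. No line in $\R^{rm}$ is invariant under all signed permutations, as $rm\ge2$. Hence $\Phi_0=0$. If two of the remaining components were nonzero, then negating one of them would send $\Phi$ to neither $\Phi$ nor $-\Phi$. Thus $\Phi$ lies in a single $V_j$. The slopes of the action are obtained from $\Phi$ by changing signs on the tori, so they lie in $|\V|$.
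\end{proof}

The maps $\iota_i$ induce a map $f$ from $T$ to the classifying space $BG_\V$.

\begin{lem}
\label{l:modelnull}
If $\V$ is null, then $f_*[T]=0$ in $H_m(G_\V;\Q)$.
\end{lem}

\begin{proof}
It suffices to show that $\int_Tf^*\alpha=0$ for all $\alpha\in H^m(G_\V;\R)$. The restriction of $\alpha$ to $\Lambda$ is a $W$-invariant element of the exterior algebra on \eqref{e:dual}. Expand it in monomials, using the standard basis of $\R^{rm}$ and a basis of each $V_j$. By invariance under the sign changes in $W_0$, no monomial that appears involves $\R^{rm}$. By invariance under $(\Z/2)^s$, each one has even degree in every $V_j$. If $m$ is odd, there are no such monomials of degree $m$. If $m=2k$, then $f^*\alpha$ is a linear combination of the products in \eqref{e:null}, and each of these has integral zero.
\end{proof}

\section{Main Proof}
\label{s:main}

One more lemma is needed, to pass from rational homology to bordism. Let $\mu_N:T\to T$ be multiplication by $N$ on each torus.

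\begin{lem}
\label{l:bordism}
Let $T$ be a union of oriented $m$-tori, $m\ge1$, and let $f:T\to B$ be a map to a CW complex with $f_*[T]=0$ in $H_m(B;\Q)$. Then for some $N\ge1$ the map $f\circ\mu_N$ extends over a compact oriented manifold with boundary $T$.
\end{lem}

\begin{proof}
Give $T$ a stable framing that agrees with its orientation. Then $(T,f)$ represents an element of the framed bordism group of $B$, which is the stable homotopy group $\pi_m^s(B_+)$. Its Hurewicz image is $f_*[T]$. The stable Hurewicz map is a rational isomorphism \cite{Serre}, so this element has finite order $N$. Hence $N[T,f]=0$ in oriented bordism as well.

The degree $N$ map of the circle is bordant, over the circle, to $N$ copies of the identity. Taking products, $\mu_N$ is bordant over $T$ to $N^m$ copies of the identity. Therefore $[T,f\circ\mu_N]=N^m[T,f]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
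For (1), apply Theorem \ref{t:group} to the maps $\pi_1T_i\to\pi_1M$. Let $\V$ consist of the resulting subspaces and their images under all sign changes. Changing the signs of both $\phi_i$ and $\psi_i$ does not change $\phi_i\smile\psi_i$. So whenever $\phi$ and $\psi$ lie in a member of $\V$, the class $\phi\smile\psi\in H^2(T;\R)$ is the restriction of a class of $\pi_1M$, and hence of a class of $M$. If $\dim T=2k$, the integrand of \eqref{e:null} is then the restriction of an element of $H^{2k}(M;\R)$. Its integral over $T=\bdy M$ is zero. Thus $\V$ is null.

For (2), apply Lemmas \ref{l:modelnull} and \ref{l:bordism} to the model of $\V$. We obtain a compact oriented manifold $M$ with boundary $T$, and a map $M\to BG_\V$ extending $f\circ\mu_N$. By taking interior connected sums we may assume $M$ is connected. The induced homomorphism $h:\pi_1M\to G_\V$ restricts on $\pi_1T_i$ to a conjugate of $p\mapsto\iota_i(Np)$, so the boundary is $\pi_1$-injective. An action of $G_\V$ with slope $\phi$ pulls back to an action of $\pi_1M$ with slope $N\phi$. Since $N|\V|=|\V|$, Lemma \ref{l:modelslopes} gives $|\V|\subset\Sigma(M)$.

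Now assume $n\ge4$. After connected sums with finitely many copies of $S^1\times S^{n-1}$, we can extend $h$ to a surjection. As $G_\V$ is finitely presented, the kernel of $h$ is normally generated by finitely many elements. Represent these by disjoint embedded circles in the interior of $M$. Their normal bundles are trivial because $M$ is oriented. Since $n\ge4$, surgery on them replaces $\pi_1M$ by its quotient $G_\V$, and it leaves the boundary unchanged. For the resulting manifold, Lemma \ref{l:modelslopes} gives $\Sigma(M)=|\V|$.
\end{proof}

In these examples every integral class in $|\V|$ has a positive multiple that is the slope of an action on a simplicial line. By Lemma \ref{l:hypersurface}, all rational directions in $|\V|$ are therefore realized by hypersurfaces.

\begin{proof}[Proof of Corollary \ref{c:parity}]
If $T$ is a single $2k$-torus, then the product of the elements of a basis of $H^1(T;\R)$ has nonzero integral. So each member of a null arrangement is a proper rational subspace. If $\dim T$ is odd, apply Theorem \ref{t:main}(2) to $\V=\{H^1(T;\R)\}$.
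\end{proof}

\begin{proof}[Proof of Corollary \ref{c:low}]
Let $\V$ be the arrangement from the proof of Theorem \ref{t:main}(1). Its members of dimension at most one account for finitely many projective slopes, and we discard them.

Let $n=5$. Then no two planes, each contained in a member of $\V$, are complementary in $\R^4$. In particular, no member is $\R^4$. Suppose a member $V$ has dimension three. A plane $Q\not\subset V$ meets $V$ in a line, and is complementary to any plane of $V$ that does not contain this line. Hence every remaining member lies in $V$. Otherwise, the remaining members are projective lines in $\R\mathbb P^3$ that meet pairwise. Such lines lie in a common plane or pass through a common point.

Let $n=4$. If $\lambda\in L$, and $\phi,\psi$ lie in a member $V$, then $\lambda\smile\phi\smile\psi$ extends over $M$, and so is zero in $H^3(T;\R)$. Thus every plane in $V$ contains $L$. As $L\ne0$, we cannot have $V=\R^3$, so $V$ is itself a plane containing $L$.
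\end{proof}

\begin{proof}[Proof of Corollary \ref{c:filling}]
Let $m=n-1$, and let $\V$ be a null arrangement containing the slopes of $M$. By \eqref{e:null}, the alternating $m$-form
\[\Omega(\phi^1,\dots,\phi^m)=\sum_i\int_{T_i}\phi_i^1\smile\dots\smile\phi_i^m\]
vanishes on each $V\in\V$. For a nonempty set $I\subset\{1,\dots,r\}$, let $V_I$ be the subspace of those $\phi\in V$ with $\phi_i=0$ for all $i\notin I$. Let $V_I^\circ\subset V_I$ be the open subset where $\phi_i\ne0$ for all $i\in I$, and consider the natural map
\[\pi:V_I^\circ\longrightarrow\prod_{i\in I}\mathbb P(H^1(T_i;\R)).\]
Its derivative at $\phi$ is the projection from $V_I$ to
\[U=\bigoplus_{i\in I}H^1(T_i;\R)/\R\phi_i.\]
The $(m-1)$-form $\Omega(\phi,\cdot,\dots,\cdot)$ descends to $U$, where it restricts to a volume form on each summand. Its pullback to $V_I$ is zero, so the derivative is not surjective. By Sard's theorem the image of $\pi$ has measure zero. This image is semialgebraic, so it lies in a proper algebraic subset. Let $Z$ be the union, over all $V$ and $I$, of the preimages of these subsets in $\prod_{i=1}^r\mathbb P(H^1(T_i;\R))$.

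An action of $G(\xi)$ is an action of $\pi_1M$ in which each $\ker\xi_i$ acts trivially. So its slope $\phi$ has $\phi_i$ on the line $\xi_i$ for every $i$. If $\phi\ne0$, then $\phi$ lies in some $V_I^\circ$, and $\xi\in Z$. Thus for $\xi\notin Z$ the slope is zero, and by Lemma \ref{l:axis} each $\pi_1T_i$ fixes a point. If $\pi_1M$ does not split relative to these subgroups, then any such action on a simplicial tree has a global fixed point.
\end{proof}

\end{document}
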